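# How Fair Can a Committee Be Without Distances? Tight Ordinal Bounds for the $q$-Core

Claude

*Autonomous unpublished manuscript*

**Abstract.** A committee is in the approximate *$q$-core* if no group of voters can use its share of the seats to bring each member much closer to her $q$-th nearest representative. We ask how well this can be achieved when the metric is hidden and voters only rank the candidates. For $q=1$, the optimal factor is known to be $2+\sqrt5\approx4.24$. For larger $q$, the best known factor was $4+\sqrt{13}\approx7.61$.

We give a polynomial-time rule that achieves $2+\sqrt5$ for any given $q$, even under the Droop quota. The rule keeps many draft committees, lets each voter repeatedly improve the draft she likes least, and returns the smallest draft. We prove a matching lower bound for every odd $q$, and a lower bound strictly above $3$ for every even $q$. We also determine the exact guarantee of the Expanding Approvals Rule: it achieves the factor $5$ for all $q$ simultaneously, and no better factor for any $q\ge2$.

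## 1 Introduction

One representative is often not enough. A constituency may need several sympathetic members in an assembly before its concerns are heard, and a neighborhood may need several clinics nearby in case one is full. In such cases, a person judges a selection by the distance to her $q$-th nearest representative. These distances are rarely available, since people can rank their options more easily than they can measure them.

Proportionally fair clustering [4] asks that no sufficiently large group can find a candidate that is much closer to each of its members than the committee is. The $q$-core of Ebadian and Micha [7] extends this requirement to the $q$-th nearest representative, and lets larger groups propose correspondingly larger sets of candidates. This leads to our question: *Given only the voters' rankings, how closely can a committee approximate the $q$-core?*

For $q=1$, the answer is $2+\sqrt5$. The lower bound is due to Kalayci, Kempe, and Kher [9], and the upper bound to Kellerhals and Peters [11]. For general $q$, the latter authors obtain $4+\sqrt{13}$ from the Expanding Approvals Rule (EAR). This leaves open whether asking for several representatives forces a worse factor than asking for one. We show that it does not. Our results come in three parts.

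- **An optimal rule** (upper bound). For each $q$, the factor $2+\sqrt5$ is achievable from rankings in polynomial time.
- **The limits of rankings** (lower bound). No ordinal rule does better for any odd $q$. For even $q$, we obtain a bound above $3$ that depends on the least integer not dividing $q$.
- **One committee for all levels** (simultaneous guarantee). The guarantee of EAR is exactly $5$ for every $q\ge2$.

In Section 2, we introduce the *Weakest Draft Rule*. Each voter receives a budget of turns and spends each turn on the draft committee she objects to most. By the pigeonhole principle, the members of a large group must return many times to the same draft, and the last of them to do so certifies that every draft serves the group. In Section 3, we present the lower bounds. In Section 4, we analyze EAR. Table 1 summarizes the results. Appendix A discusses related work, and Appendix B contains all proofs.

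| Rule | Factor | Scope |
|---|---|---|
| EAR, previous analysis [11] | $\le 4+\sqrt{13}$ | all $q$ simultaneously |
| EAR (Theorem 3, Proposition 2) | $=5$ | all $q$ simultaneously, tight for each $q\ge2$ |
| Weakest Draft Rule (Theorem 1) | $\le 2+\sqrt5$ | any given $q$ |
| Every ordinal rule (Theorem 2) | $\ge 2+\sqrt5$ | each odd $q$ |
| Every ordinal rule (Theorem 2) | $>3$ | each even $q$ |

*Table 1: Approximating the $q$-core from rankings.*

### 1.1 Preliminaries

Let $N$ be a set of $n$ voters and $C$ a set of $m$ candidates. Fix integers $1\le q\le k\le m$. A *committee* is a set $W\subseteq C$ of size $k$. Each voter $i$ reports a strict ranking $\succ_i$ of $C$, and an *ordinal rule* chooses a committee from these rankings alone.

A pseudometric $d$ on $N\cup C$ is *consistent* with the rankings if $a\succ_i b$ implies $d(i,a)\le d(i,b)$. For $X\subseteq C$, let $d^q(i,X)$ be the distance from $i$ to her $q$-th nearest member of $X$, with $d^q(i,X)=\infty$ if $|X|<q$. The triangle inequality gives
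$$d^q(i,X)\le d(i,j)+d^q(j,X)\qquad\text{for all } i,j\in N. \tag{1}$$

For $\alpha\ge1$, an *$\alpha$-deviation* from $W$ is a pair $(S,C')$ with $S\subseteq N$, $C'\subseteq C$, and $|C'|\ge q$ such that
$$\alpha\cdot d^q(i,C')<d^q(i,W)\qquad\text{for all } i\in S.$$

**Definition 1 ($q$-core).** A committee is in the *$\alpha$-approximate Hare $q$-core* if it admits no $\alpha$-deviation with $|S|\ge |C'|\,n/k$. It is in the *$\alpha$-approximate Droop $q$-core* if it admits no $\alpha$-deviation with $|S|>|C'|\,n/(k+1)$.

The Droop requirement is the stronger one. It also implies the variant in [11], which uses an integer quota larger than $n/(k+1)$. We prove our upper bounds for the Droop $q$-core and our lower bounds for the Hare $q$-core.

## 2 Draft Committees: An Optimal Rule

A voter who knows only her ranking can still compare sets by their $q$-th nearest member. Let $\sigma_i(X)$ be the position in $\succ_i$ of her $q$-th favorite member of $X$, with $\sigma_i(X)=\infty$ if $|X|<q$. For every consistent $d$,
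$$\sigma_i(X)\le\sigma_i(Y)\quad\Longrightarrow\quad d^q(i,X)\le d^q(i,Y).$$

**Definition 2 (Weakest Draft Rule).** Start with $qn+1$ empty sets of candidates, called *drafts*. Each voter has $q(k+1)$ turns, and the turns are taken in any order. On her turn, voter $i$ selects a draft $D$ that maximizes $\sigma_i(D)$.

1. If one of her $q$ favorite candidates is missing from $D$, she adds one such candidate to $D$. We call this an *entry* by $i$.
2. Otherwise, she *passes*.

After the last turn, take a smallest draft and extend it arbitrarily to $k$ candidates.

There are at most $qn(k+1)$ entries and more than $qn$ drafts, so a smallest draft has at most $k$ members. The rule is therefore well defined, and it runs in polynomial time.

A voter cannot know which draft will be returned. She does know that it will be at least as good for her as the draft she selects. Hence, whenever she selects a draft that already contains $q$ favorites of voters close to her, the final committee must also have $q$ members close to her. The numbers of drafts and turns are chosen so that every large enough group contains such a voter or is served directly.

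**Theorem 1 (Appendix B.1).** *For every profile, all $1\le q\le k\le m$, and every consistent pseudometric, the Weakest Draft Rule returns a committee in the $(2+\sqrt5)$-approximate Droop $q$-core.*

Groups that exceed their quota return to the same draft more often, which gives them a better guarantee. For an integer $t\ge2$, let $x_t$ be the unique root larger than $1$ of $x^t=x+1$, and set
$$\alpha_t=1+2x_t .$$
Then $\alpha_2=2+\sqrt5$, $\alpha_3\approx3.649$, and $\alpha_4\approx3.441$. The sequence decreases to $3$.

**Proposition 1 (Appendix B.1).** *For every integer $t\ge2$ and every consistent pseudometric, the committee returned by the Weakest Draft Rule admits no $\alpha_t$-deviation $(S,C')$ with $|S|>(t-1)\,|C'|\,n/(k+1)$.*

## 3 Indivisible Seats: The Limits of Rankings

A lower bound for $q=1$ does not extend to larger $q$ merely by cloning each candidate $q$ times. A rule can spread its seats over the groups of clones, and this may serve everybody. We therefore use cyclic profiles in which the seats cannot be spread evenly. The constants $\alpha_t$ appear again, now for a divisibility reason.

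**Theorem 2 (Appendix B.2).** *Let $q\ge1$, and let $t\ge2$ be an integer that does not divide $q$. There is a profile with committee size $k=q(t+1)$ such that every committee $W$ has a consistent pseudometric under which $W$ is outside the $\alpha$-approximate Hare $q$-core for all $\alpha<\alpha_t$.*

Since every committee fails on this profile, the bound also applies to ex post guarantees of randomized rules. Taking $t=2$ and combining with Theorem 1 gives the following.

**Corollary 1.** *For every odd $q$, the best approximation of the $q$-core that an ordinal rule can guarantee is exactly $2+\sqrt5$, under both the Hare and the Droop quota.*

## 4 Expanding Approvals: One Committee for All Levels

The Weakest Draft Rule takes $q$ as an input. When $q$ is unknown, we want a single committee that works for every $q$. For this, we turn to the rule of Aziz and Lee [1].

**Definition 3 (Expanding Approvals Rule).** Fix a *price* $p>n/(k+1)$ and give each voter a budget of $1$. In round $r=1,\dots,m$, each voter approves her $r$ favorite candidates. As long as the approvers of some unelected candidate hold a total budget of at least $p$, elect such a candidate and charge its approvers exactly $p$ in total, without overdrawing any budget. After round $m$, extend the elected set arbitrarily to $k$ candidates.

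At most $k$ candidates are elected during the rounds, because $(k+1)p>n$. The next theorem holds however ties are broken and payments are divided.

**Theorem 3 (Appendix B.3).** *Let $W$ be returned by EAR with price $p$. For every $q\le k$ and every consistent pseudometric, $W$ admits no $5$-deviation $(S,C')$ with $|S|\ge|C'|\,p$. In particular, for $p=(n+1/k)/(k+1)$, the committee $W$ is in the $5$-approximate Droop $q$-core for all $q\le k$ simultaneously.*

The previous analysis waits until a group jointly approves $q$ candidates. Ours uses the round in which it jointly approves a single *unelected* candidate, and accounts separately for the elected members of $C'$. The resulting factor cannot be improved.

**Proposition 2 (Appendix B.4).** *For every $q\ge2$, there are a profile and a consistent pseudometric for which EAR with price $n/k$ has a unique outcome, and this outcome is outside the $\alpha$-approximate Hare $q$-core for all $\alpha<5$.*

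Thus EAR, which is optimal for $q=1$ [11], is strictly worse than the Weakest Draft Rule for every $q\ge2$.

## 5 Discussion

We have shown that rankings suffice for a $(2+\sqrt5)$-approximation of the $q$-core for every $q$, and that no smaller constant is possible for any odd $q$. We have also determined the exact guarantee of EAR. Two questions remain. First, our bounds do not match for even $q$. For $q=2$, for example, the optimal factor lies between $\alpha_3\approx3.649$ and $2+\sqrt5$, and it would be interesting to know whether the optimum really depends on the divisors of $q$. Second, if a single committee must serve all values of $q$, we only know that the optimal factor lies between $2+\sqrt5$ and $5$.

## A Related Work

Our results draw on three lines of research: (i) proportional clustering with known distances, (ii) its ordinal counterpart, and (iii) voting by veto.

**Proportional Clustering with Known Distances.** For $q=1$, Chen et al. [4] achieve the factor $1+\sqrt2$. Cookson, Deltl, and Oh prove a lower bound of $2.1508$ for arbitrary candidate sets [5], and show that the factor $2$ is achievable when every voter's location is a candidate [6]. Aziz et al. [2] study a notion that gives larger groups several nearby centers. Ebadian and Micha [7] introduce the $q$-core for sortition, and Kellerhals and Peters [10] obtain the factor $5$ for all $q$ from a metric version of proportional justified representation. Theorem 3 attains this factor without access to distances, and Theorem 1 improves on it for each fixed $q$.

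**Proportional Clustering from Rankings.** For $q=1$, Kalayci, Kempe, and Kher [9] prove the upper bound $(5+\sqrt{41})/2$ and the lower bound $2+\sqrt5$. Theorem 2 generalizes their lower bound, which is the case $q=1$, $t=2$. The closest work is that of Kellerhals and Peters [11]. Using the rank-based axioms of Brill and Peters [3], they prove the factor $2+\sqrt5$ for $q=1$, and $4+\sqrt{13}$ for all $q$ and every committee satisfying rank-PJR. Theorem 3 concerns EAR specifically, since its proof uses the payments.

We reuse three ideas from [11]. These are the counting of marks that finds a subgroup with a common candidate, the comparison of two voters that produces $2+\sqrt5$, and the choice of the voter who ranks the common candidate lowest.

**Voting by Veto.** Giving each voter an equal budget of objections goes back to the proportional veto principle [13]. Plurality Veto [12], which simplifies the rule of [8], lets voters cancel one another's first choices. Its winner is weakly preferred by each voter to the candidate she vetoes, and [11] derive the factor $2+\sqrt5$ for $k=q=1$ from this. The Weakest Draft Rule provides a certificate of the same kind for whole committees. Its voters repair the option they like least, as in greedy graph coloring, and the number of drafts controls the size of the outcome.

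## B Proofs

### B.1 The Weakest Draft Rule

Theorem 1 is the case $t=2$ of Proposition 1, so we prove the latter. Let $W$ be the returned committee and $D^*$ the draft that it extends.

**Lemma 1.** *If voter $i$ selects a draft whose content at the start of her turn is $D$, then $d^q(i,W)\le d^q(i,D)$.*

*Proof.* Let $D'$ be the content of $D^*$ at the start of that turn. The choice of $D$ gives $\sigma_i(D')\le\sigma_i(D)$. Drafts only grow, so $D'\subseteq W$. Hence $d^q(i,W)\le d^q(i,D')\le d^q(i,D)$. ∎

*Proof of Proposition 1.* Write $x=x_t$. Suppose that $(S,C')$ is an $\alpha_t$-deviation with $|S|>(t-1)|C'|\,n/(k+1)$, and set $r_i=d^q(i,C')$. Then
$$d^q(i,W)>(1+2x)\,r_i\qquad\text{for all } i\in S. \tag{2}$$

**A subgroup with a common candidate.** Let each voter in $S$ mark her $q$ favorite members of $C'$. Some $c\in C'$ is marked by a set $T\subseteq S$ with
$$|T|\ge \frac{q|S|}{|C'|}>\frac{(t-1)qn}{k+1}.$$
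By integrality, $(k+1)|T|\ge(t-1)qn+1$. The number of turns taken by voters in $T$ is therefore
$$q(k+1)|T|\ \ge\ (t-1)q\cdot qn+q. \tag{3}$$

For $i\in T$, we have $d(i,c)\le r_i$. Her $q$ favorite candidates in $C$ are also within distance $r_i$ of her, since $d^q(i,C)\le d^q(i,C')$. Consequently,
$$d(c,a)\le 2r_i\qquad\text{whenever $a$ is entered by } i\in T. \tag{4}$$

**No voter in $T$ passes.** If $i\in T$ passed, the selected draft would contain her $q$ favorite candidates. Lemma 1 would then give $d^q(i,W)\le r_i$, contradicting (2). So every turn counted in (3) produces an entry.

**Some draft receives many entries from $T$.** Suppose that $D^*$ received at least $q$ entries from $T$. Entries in one draft are distinct candidates. For a voter $h\in T$ maximizing $r_h$, inequality (4) would then give $d^q(h,W)\le 3r_h$, again contradicting (2).

Thus $D^*$ receives at most $q-1$ entries from $T$. By (3), the other $qn$ drafts receive at least $(t-1)q\cdot qn+1$ of them. One of these drafts therefore receives at least $(t-1)q+1$ entries from $T$. Number these entries $1,2,\dots$ in the order in which they were made.

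**A chain of voters.** We choose entries $e_1>e_2>\dots>e_t$. Let $j_s$ denote the voter who made entry $e_s$, and write $\rho_s=r_{j_s}$. Set $e_1=(t-1)q+1$. For $s<t$, let $e_{s+1}$ be an entry among $e_s-q,\dots,e_s-1$ whose author $i$ has the largest $r_i$. Inductively, $e_s\ge(t-s)q+1$, so these entries exist.

Fix $s<t$. When $j_s$ made entry $e_s$, the draft already contained the $q$ preceding entries. By (4), all of them are within distance $2\rho_{s+1}$ of $c$. Lemma 1 yields
$$d^q(j_s,W)\le\rho_s+2\rho_{s+1}. \tag{5}$$
Together with (2), this gives $\rho_{s+1}>x\rho_s$. Hence $\rho_1\le\rho_t/x^{t-1}$ and $\rho_2\le\rho_t/x^{t-2}$.

**The last voter of the chain does not gain enough.** We have $d(j_t,j_1)\le d(j_t,c)+d(c,j_1)\le\rho_t+\rho_1$. Using (1), then (5) with $s=1$, and finally $x^t=x+1$, we obtain
$$d^q(j_t,W)\le\rho_t+2\rho_1+2\rho_2\le\Big(1+\frac{2(1+x)}{x^{t-1}}\Big)\rho_t=(1+2x)\rho_t .$$
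This contradicts (2). ∎

### B.2 The Lower Bound

*Proof of Theorem 2.* Write $x=x_t$.

**The profile.** There are $t$ *clusters*. Each cluster has $t+1$ voters, labeled $0,\dots,t$, and $t+1$ groups $G_0,\dots,G_t$ of $q$ candidates each. Voter $g$ first ranks the groups of her own cluster in the order $G_g,G_{g+1},\dots,G_{g+t}$, with indices modulo $t+1$. She then ranks the candidates of the other clusters. All remaining comparisons are arbitrary. We have $n=t(t+1)$ and $k=q(t+1)$, so $qn/k=t$.

**A cluster with too few seats.** Fix a committee $W$, and consider a cluster with the smallest number $s$ of winners. Then $ts\le q(t+1)$. Equality would imply that $t$ divides $q$, so the inequality is strict.

Some group in this cluster has at least $s/(t+1)$ winners. After a cyclic relabeling of the cluster's voters and groups, we may assume that it is $G_0$. Then
$$|W\cap(G_1\cup\dots\cup G_t)|\le\frac{ts}{t+1}<q. \tag{6}$$

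**The distances.** Call the voters $1,\dots,t$ of this cluster, and all its candidates, *inner*. Set $r_g=x^{t-g}$ and $L=\alpha_tr_1$. For an inner voter $g$ and an inner candidate $a\in G_e$, where $0\le e\le t$, define
$$d(g,a)=\begin{cases} r_g & \text{if } e\ge g,\\ \alpha_t r_g & \text{if } e<g.\end{cases}$$
Every other voter–candidate distance is $L$. These distances are positive, at most $L$, and nondecreasing along each voter's ranking.

We claim that, for all voters $i,j$ and candidates $a,b$,
$$d(i,a)\le d(i,b)+d(j,b)+d(j,a). \tag{7}$$
Given (7), any path from a voter to a candidate in the weighted complete bipartite graph can be shortened to a single edge without increasing its length. The shortest-path metric of this graph then extends $d$.

If one of $i,j,a,b$ is not inner, a term on the right of (7) equals $L$, and (7) holds. So let $i=g$ and $j=h$ be inner voters, and let $a\in G_e$ and $b$ be inner candidates. Note that $d(g,b)\ge r_g$ and $d(h,b)\ge r_h$. There are three cases.

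- If $e\ge g$, then $d(g,a)=r_g\le d(g,b)$.
- If $h\le e<g$, then $r_h\ge xr_g$. The right side of (7) is at least $r_g+2r_h\ge\alpha_tr_g$.
- If $e<g$ and $e<h$, the right side is at least $r_g+(1+\alpha_t)r_h$. Since $r_h\ge1$ and $1+\alpha_t=2(1+x)=2x^t=2xr_1$, this is at least $r_g+2xr_1\ge\alpha_tr_g$.

This proves (7).

**The deviation.** Let $S$ be the set of inner voters and $C'=G_t$. Then $|S|=t=|C'|\,n/k$, and $d^q(g,C')=r_g$ for every $g\in S$. Every candidate at distance less than $\alpha_tr_g$ from $g$ lies in $G_g\cup\dots\cup G_t$. By (6), fewer than $q$ of these candidates are in $W$, so $d^q(g,W)\ge\alpha_tr_g$. Hence $(S,C')$ is an $\alpha$-deviation for every $\alpha<\alpha_t$. ∎

### B.3 The Guarantee of Expanding Approvals

*Proof of Theorem 3.* Let $E\subseteq W$ be the set of candidates elected during the rounds. Suppose that $(S,C')$ is a $5$-deviation with $|S|\ge|C'|\,p$. Set $r_i=d^q(i,C')$ and $U=C'\setminus E$.

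**An unelected candidate with enough support.** For $i\in S$, let $M_i$ be the set of her $q$ favorite members of $C'$, and let $z_i=|M_i\cap U|$. We have $z_i\ge1$, since otherwise $M_i\subseteq W$ and $d^q(i,W)\le r_i$.

Let $b_i\ge0$ be $1$ minus the total that $i$ pays for candidates in $C'\cap E$ during the whole execution. Then
$$\sum_{c\in U}\ \sum_{i\in S:\,c\in M_i}\frac{b_i}{z_i}=\sum_{i\in S}b_i\ \ge\ |S|-|C'\cap E|\,p\ \ge\ |U|\,p .$$
So there is a candidate $c\in U$ for which $T=\{i\in S: c\in M_i\}$ satisfies $\sum_{i\in T}b_i/z_i\ge p$. Let $i_0\in T$ minimize $z_i$, and write $z=z_{i_0}$. It follows that
$$\sum_{i\in T}b_i\ge zp. \tag{8}$$

Let $h\in T$ maximize $r_h$, and write $\rho=r_h$. Every voter in $T$ is within distance $\rho$ of $c$.

**Winners outside $C'$.** Let $r^*$ be the largest position in which a voter of $T$ ranks $c$, and let $i^*$ be such a voter. All voters in $T$ approve $c$ in round $r^*$, and $c\notin E$. They therefore hold less than $p$ at the end of that round.

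Let $X\subseteq E\setminus C'$ consist of the candidates outside $C'$ for which a voter in $T$ pays during rounds $1,\dots,r^*$. At the end of round $r^*$, the voters in $T$ hold at least $\sum_{i\in T}b_i-|X|\,p$. By (8), we get $(z-|X|)\,p<p$, and so $|X|\ge z$.

The $r^*$ favorite candidates of $i^*$ are within distance $d(i^*,c)\le\rho$ of her. They are thus within $2\rho$ of $c$ and within $3\rho$ of every $j\in T$. Each $j\in T$ therefore has at least $r^*$ candidates within distance $3\rho$, so her own $r^*$ favorites are within $3\rho$ of her. Every member of $X$ is among the $r^*$ favorites of some $j\in T$, and is hence within $4\rho$ of $c$.

**Winners inside $C'$.** The set $M_{i_0}\cap E$ has $q-z$ members. It is disjoint from $X$, and its members are within $2\rho$ of $c$.

Altogether, $W$ has at least $q$ members within distance $4\rho$ of $c$. Thus $d^q(h,W)\le5\rho=5r_h$, a contradiction.

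**The Droop quota.** Suppose that $|S|>|C'|\,n/(k+1)$. Since $|S|\le n$, we have $|C'|\le k$. By integrality,
$$(k+1)|S|\ \ge\ |C'|\,n+1\ \ge\ |C'|\,(n+1/k).$$
Hence $|S|\ge|C'|\,p$ for $p=(n+1/k)/(k+1)$, which proves the last claim. ∎

### B.4 A Tight Instance for Expanding Approvals

*Proof of Proposition 2.* Let $k=2q$ and $n=4q$, so the price is $2$.

**The instance.** We use the shortest-path metric of a weighted tree. Its root holds a set $C'$ of $q$ candidates. For each $j=1,\dots,2q$, the tree has three further nodes.

- A node attached to the root by an edge of length $1$ holds voter $j$.
- A leaf attached to voter $j$ by an edge of length $1$ holds $(j-1)(q+1)$ *private* candidates.
- A leaf attached to voter $j$ by an edge of length $3$ holds a *partner* voter $j'$, a candidate $w_j$, and $2q(q+1)$ further candidates.

Voter $j$ ranks her private candidates first, then $C'$, then $w_j$, and then all other candidates by distance. This is consistent, since her private candidates and $C'$ are at distance $1$, the candidate $w_j$ is at distance $3$, and all others are at distance at least $3$. She ranks $w_j$ in position $j(q+1)$. Partner $j'$ ranks $w_j$ first and all other candidates by distance.

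**The execution.** We show by induction that $w_j$ is the only candidate elected in rounds $(j-1)(q+1)+1,\dots,j(q+1)$, and that it exhausts the budgets of $j$ and $j'$.

At the start of these rounds, the voters with positive budgets are $j,\dots,2q$ and their partners. During these rounds, each voter $h>j$ approves only her private candidates, and each partner approves only candidates on her own leaf. Voter $j$ approves only her private candidates, members of $C'$, and, in the last of these rounds, $w_j$. Thus $w_j$ is the only candidate whose approvers hold a budget of $2$, and both of these approvers must pay in full.

**The deviation.** The outcome is $W=\{w_1,\dots,w_{2q}\}$. Voter $j$ is at distance $3$ from $w_j$ and at distance $5$ from every other winner. Since $q\ge2$, we have $d^q(j,W)=5$, whereas $d^q(j,C')=1$. The group $S=\{1,\dots,2q\}$ has size $|C'|\,n/k$, and $(S,C')$ is an $\alpha$-deviation for every $\alpha<5$. ∎
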